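\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\ii}{\mathrm{i}}
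\newcommand{\dd}{\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}

\title[Jacobi matrices and anti-linear canonical systems]{An inverse spectral problem for unbounded non-self-adjoint Jacobi matrices and anti-linear canonical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pushnitski and \v{S}tampach showed that bounded complex symmetric Jacobi matrices are in bijection with pairs $(\nu,\psi)$, where $\nu$ is a probability measure on $[0,\infty)$ with bounded infinite support and $|\psi|\leq1$. We remove all conditions on the probability measure $\nu$. Every pair $(\nu,\psi)$ is the spectral data of exactly one normalised anti-linear canonical system with a complex Hermitian $2\times2$ Hamiltonian, and Jacobi matrices correspond to an explicit class of piecewise constant Hamiltonians. The result extends the inverse theorem of de Branges from real to complex Hamiltonians. It also solves the inverse problem for Jacobi operators with arbitrary unbounded parameters, including the limit circle case.
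\end{abstract}

\maketitle

\section{Overview and Background}

\subsection{Overview}
We study Jacobi matrices acting on sequences $f=(f_n)_{n\geq0}$ by
\begin{equation}
(Jf)_n=a_{n-1}f_{n-1}+b_nf_n+a_nf_{n+1},\qquad a_n>0,\quad b_n\in\bbC,
\label{a1}
\end{equation}
where $f_{-1}=0$ and $a_{-1}=1$. Nothing is assumed about the growth of $a_n$ and $b_n$. Let $J_{\max}$ be the operator \eqref{a1} in $\ell^2=\ell^2(\bbN_0)$ on the domain $\{f\in\ell^2:Jf\in\ell^2\}$, and let $J_{\min}$ be the closure of its restriction to finitely supported sequences. The matrix is called \emph{proper} if $J_{\min}=J_{\max}$. By a \emph{Jacobi operator} we mean an operator $J$ such that
$$
J_{\min}\subset J\subset J_{\max}\quad\text{ and }\quad J^*=CJC,
$$
where $C$ is complex conjugation. Its \emph{spectral data} is the pair $\Lambda(J)=(\nu,\psi)$ defined by
\begin{equation}
\jap{f(\abs{J})\delta_0,\delta_0}=\int_0^\infty f\,\dd\nu,\qquad
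\jap{Jf(\abs{J})\delta_0,\delta_0}=\int_0^\infty sf(s)\psi(s)\dd\nu(s)
\label{a2}
\end{equation}
for bounded Borel functions $f$, with the convention $\psi(0)=1$. Here $\abs{J}=\sqrt{J^*J}$, $\delta_0=(1,0,0,\dots)$, and inner products are linear in the first argument.

The map $\Lambda$ was introduced and inverted for bounded matrices by Pushnitski and \v{S}tampach \cite{PS1}. Eichinger, Luki\'c and Young \cite{ELY} extended their theorem to proper matrices. This leaves out the matrices which require a boundary condition at infinity. On the spectral side, it leaves out all pairs whose moments are infinite or fail to determine the pair.

We solve the inverse problem for \emph{all} pairs $(\nu,\psi)$. To do so, we embed Jacobi operators into the class of anti-linear systems
\begin{equation}
u'(x)=s\begin{pmatrix}0&1\\-1&0\end{pmatrix}\overline{H(x)u(x)},\qquad x\geq0,
\label{a3}
\end{equation}
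where $H(x)\geq0$ is a complex Hermitian $2\times2$ matrix of trace one, and prove that the spectral map is a bijection on this class. We then identify the pairs that come from Jacobi operators. The statements are in Section~\ref{sec.b}, the proofs occupy Sections~\ref{sec.c}--\ref{sec.g}, and Section~\ref{sec.h} contains an example.

\subsection{Bounded and proper Jacobi matrices}
Throughout, a \emph{pair} $(\nu,\psi)$ consists of a measure $\nu$ on $[0,\infty)$ with $\int(1+s^2)^{-1}\dd\nu(s)<\infty$ and a function $\psi\in L^\infty(\nu)$ with $\abs{\psi}\leq1$ and $\psi(0)=1$. The pair is \emph{normalised} if $\nu$ is a probability measure. We write
$$
K(c)=\begin{pmatrix}0&c\\ \overline c&0\end{pmatrix},\qquad \sigma_1=K(1),\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
A pair is encoded by the non-negative $2\times2$ matrix-valued measure $\Sigma$ on $\bbR$ given by
\begin{equation}
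\int_{-\infty}^\infty f\,\dd\Sigma=\int_0^\infty\Bigl(\frac{f(s)+f(-s)}2\,I+\frac{f(s)-f(-s)}2\,K(\psi(s))\Bigr)\dd\nu(s).
\label{a4}
\end{equation}
The two earlier results read as follows.

\begin{theorem}[Inverse spectral problem, bounded and proper cases]\label{thm.old}
$\,$
\begin{enumerate}[\rm (i)]
\item \cite{PS1} The map $\Lambda$ is a bijection from bounded Jacobi matrices onto normalised pairs in which $\nu$ has bounded infinite support.
\item \cite{ELY} The map $\Lambda$ is a bijection from proper Jacobi matrices onto normalised pairs such that $\nu$ has infinite support and finite moments, and the block Jacobi matrix generated by $\Sigma$ has deficiency indices $(0,0)$.
\end{enumerate}
\end{theorem}

\subsection{The self-adjoint case}
For real $b_n$, the complete picture is classical. A probability measure on $\bbR$ is the spectral measure of a self-adjoint Jacobi operator exactly when it has infinite support and finite moments, and polynomials are dense in its $L^2$ space. Measures with the same moments are described by Nevanlinna's parametrisation; see \cite{Akh} for both facts. General measures are covered by the theorem of de Branges \cite{dB,Rem,Rom}: \emph{the Weyl function gives a bijection between real trace-normed $2\times2$ Hamiltonians on the half-line and scalar Herglotz functions, including the constant $\infty$.} We prove non-self-adjoint versions of all three statements.

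\section{Main results}\label{sec.b}

\subsection{Anti-linear canonical systems}
With a Hermitian $2\times2$ matrix $H$ we associate a Hermitian $4\times4$ matrix, denoted by the corresponding blackboard letter, and we fix a matrix $\Omega$:
$$
H=\begin{pmatrix}h_1&k\\ \overline k&h_2\end{pmatrix},\qquad
\bbH=\begin{pmatrix}h_1I&K(k)\\K(k)&h_2I\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
$$
A \emph{Hamiltonian} is a Borel function $H$ on $[0,\infty)$ with $H(x)\geq0$ and $\Tr H(x)=1$. Hamiltonians that agree a.e.\ are identified. We consider the system
\begin{equation}
y'(x)=z\,\Omega\bbH(x)y(x),\qquad z\in\bbC.
\label{b1}
\end{equation}
It is the complexification of \eqref{a3}: for real $z=s$, a function $u$ solves \eqref{a3} if and only if $y=(u_1,\overline{u_1},\overline{u_2},u_2)^T$ solves \eqref{b1}. Let $Y(x,z)$ be the $4\times4$ solution of \eqref{b1} with $Y(0,z)=I$. Let $\calH$ be the Hilbert space of classes of $\bbC^4$-valued functions with the inner product $\jap{f,g}=\int_0^\infty g^*\bbH f\,\dd x$. The constant Hamiltonian $H_\infty=\diag(1,0)$ is exceptional; it corresponds to the Weyl function $\infty$.

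\subsection{The Weyl function and the direct spectral problem}
Let $\calN$ be the set of holomorphic $2\times2$ matrix functions $M$ on $\bbC\setminus\bbR$ such that
\begin{equation}
M(\overline z)=M(z)^*,\quad \frac{\Im M(z)}{\Im z}\geq0,\quad M(-z)=-\sigma_3M(z)\sigma_3,\quad M_{11}=M_{22}.
\label{b2}
\end{equation}

\begin{theorem}[Direct spectral problem]\label{thm.direct}
$\,$
\begin{enumerate}[\rm (i)]
\item For a Hamiltonian $H\not=H_\infty$ and $z\notin\bbR$, there is a unique matrix $M_H(z)$ such that the columns of
$$
\Psi_z(x)=Y(x,z)\begin{pmatrix}I\\M_H(z)\end{pmatrix}
$$
belong to $\calH$. The \emph{Weyl function} $M_H$ belongs to $\calN$.
\item The formula
\begin{equation}
M(z)=\alpha zI+K(c)+\int_0^\infty\Bigl(\frac{zI+sK(\psi(s))}{s^2-z^2}-\frac{sK(\psi(s))}{1+s^2}\Bigr)\dd\nu(s)
\label{b3}
\end{equation}
gives a bijection between $\calN$ and the set of all $(\nu,\psi,\alpha,c)$, where $(\nu,\psi)$ is a pair, $\alpha\geq0$ and $c\in\bbC$.
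\end{enumerate}
\end{theorem}

If $\nu$ is finite, there is a distinguished choice of $\alpha$ and $c$, namely
$$
M_{\nu,\psi}(z):=\int_0^\infty\frac{zI+sK(\psi(s))}{s^2-z^2}\dd\nu(s)=\int_{-\infty}^\infty\frac{\dd\Sigma(s)}{s-z}.
$$

\subsection{The main result}
We call $H$ \emph{normalised} if $H=\diag(0,1)$ a.e.\ on $[0,1]$, but not on any longer interval $[0,\ell]$.

\begin{theorem}[Inverse spectral problem, general case]\label{thm.main}
$\,$
\begin{enumerate}[\rm (i)]
\item Uniqueness: A Hamiltonian $H\not=H_\infty$ is determined by $M_H$.
\item Surjectivity: Every function \eqref{b3} is the Weyl function of a Hamiltonian.
\item Normalisation: The relation $M_H=M_{\nu,\psi}$ is a bijection between all normalised Hamiltonians and all normalised pairs $(\nu,\psi)$.
\end{enumerate}
\end{theorem}

The three parts are proved in Sections~\ref{sec.e}, \ref{sec.f} and \ref{sec.g}. Part (iii) allows us to speak of \emph{the Hamiltonian of a normalised pair}.

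We say that $H_n\to H$ \emph{weakly} if $\int_0^xH_n\to\int_0^xH$ for every $x$.

\begin{theorem}[Homeomorphism]\label{thm.homeo}
For Hamiltonians different from $H_\infty$, we have $H_n\to H$ weakly if and only if $M_{H_n}\to M_H$ locally uniformly on $\bbC\setminus\bbR$.
\end{theorem}

\begin{remark*}
Since $M_{\overline H}=\sigma_1M_H\sigma_1$, the Hamiltonian is real if and only if $\psi$ and $c$ are real. In that case $M_{11}+M_{12}$ is the usual scalar Weyl function, and Theorem~\ref{thm.main}(i),(ii) becomes the theorem of de Branges.
\end{remark*}

\subsection{Jacobi operators}
Given a Jacobi matrix, define row vectors $r_n\in\bbC^2$ by
\begin{equation}
r_{-1}=(-1,0),\quad r_0=(0,1),\quad a_{n-1}r_{n-1}+b_nr_n+a_nr_{n+1}=0,\quad n\geq0.
\label{b4}
\end{equation}
Set $\ell_n=\sum_{m=0}^{n-1}\abs{r_m}^2$ and $L=\lim\ell_n\leq\infty$, and define
\begin{equation}
H(x)=r_n^*r_n/\abs{r_n}^2,\qquad \ell_n\leq x<\ell_{n+1},\quad n\geq0.
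\label{b5}
\end{equation}
If $L<\infty$, we can continue $H$ by choosing a unit row vector $\rho\in\bbC^2$ and setting
\begin{equation}
H(x)=\rho^*\rho,\qquad x\geq L.
\label{b6}
\end{equation}

\begin{theorem}[The Hamiltonian of a Jacobi operator]\label{thm.dict}
$\,$
\begin{enumerate}[\rm (i)]
\item If $L=\infty$, the matrix is proper and defines a single Jacobi operator.
\item If $L<\infty$, the limit $\Gamma f=\lim a_n(f_{n+1}r_n-f_nr_{n+1})$ exists for every $f\in\Dom J_{\max}$. The Jacobi operators with this matrix are in bijection with the lines $\bbC\rho\subset\bbC^2$, through the boundary condition $\Gamma f\in\bbC\rho$.
\item For every Jacobi operator, \eqref{a2} defines a normalised pair. It satisfies $M_{\nu,\psi}=M_H$, where $H$ is given by \eqref{b5} and \eqref{b6}.
\end{enumerate}
\end{theorem}

For example, $L<\infty$ if $a_n=2^n$ and $b_n=0$.

\begin{theorem}[Inverse spectral problem, Jacobi operators]\label{thm.jac}
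$\,$
\begin{enumerate}[\rm (i)]
\item Uniqueness: The spectral data of a Jacobi operator determines both its matrix and its domain.
\item Surjectivity: A normalised pair is the spectral data of a Jacobi operator if and only if $\nu$ has infinite support and finite moments, and $\bbC^2$-valued polynomials are dense in $L^2(\Sigma)$.
\end{enumerate}
\end{theorem}

\subsection{The moment problem}
The \emph{moment problem} of a Jacobi matrix asks for all pairs such that for every $n\geq0$
\begin{equation}
\int_0^\infty s^{2n}\dd\nu=\jap{(J^*J)^n\delta_0,\delta_0},\qquad
\int_0^\infty s^{2n+1}\psi\,\dd\nu=\jap{J(J^*J)^n\delta_0,\delta_0}.
\label{b7}
\end{equation}
The right hand sides involve only finitely supported sequences, so they do not depend on the boundary condition.

\begin{theorem}[Parametrisation of solutions]\label{thm.mom}
A normalised pair solves \eqref{b7} if and only if its Hamiltonian is given by \eqref{b5} on $[0,L)$. Thus the solution is unique if the matrix is proper. Otherwise, the solutions are in bijection with $\widetilde M\in\calN\cup\{\infty\}$ through
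$$
\Ran\, Y(L,z)\begin{pmatrix}I\\M_{\nu,\psi}(z)\end{pmatrix}=\Ran\begin{pmatrix}I\\ \widetilde M(z)\end{pmatrix},
$$
where the right hand side means $\{0\}\oplus\bbC^2$ if $\widetilde M=\infty$.
\end{theorem}

Theorems~\ref{thm.homeo}, \ref{thm.jac} and \ref{thm.mom} are proved in Section~\ref{sec.g}.

\subsection{Relation to $4\times4$ canonical systems}
In \cite{PS1}, uniqueness is inherited from the theory of general block Jacobi matrices. There is no such theorem for general $4\times4$ canonical systems. Indeed, the constant matrices $\diag(\theta,1-\theta,\theta,1-\theta)$, $0<\theta<1$, taken in place of $\bbH$, all have the same trace and the same Weyl function $\ii I$ in the upper half-plane.

What distinguishes \eqref{b1} is a pair of symmetries. They force the two singular values of the relevant $2\times2$ matrix functions to coincide on the imaginary axis. We can therefore join the larger singular value in one half-plane to the smaller one in the other half-plane. The logarithm of the resulting function need not be subharmonic, but Carleman's method still applies to it. This is Lemma~\ref{lem.key}, the main new ingredient of the paper.

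\subsection{Related literature}
The pair $(\nu,\psi)$ and the passage to a self-adjoint block problem come from \cite{PS1}. The use of Weyl matrices and their symmetries in this context is due to \cite{ELY} and, for Schr\"odinger operators with bounded complex potentials, to \cite{PS3}. The anti-linear point of view is developed for bounded operators in \cite{PS2}; our Lemma~\ref{lem.GS} adapts the orthogonalisation used there.

Proper matrices are studied in \cite{Beck}, and the equivalence of properness and $L=\infty$ is a theorem of Beckermann and Castro Smirnova \cite{BC}. For real Jacobi matrices, the Hamiltonian \eqref{b5} is well known, see Kats \cite{Kats}. The theory of the general matrix moment problem goes back to Krein \cite{Krein}. Theorems~\ref{thm.jac}(ii) and \ref{thm.mom} are modelled on the theorems of M.~Riesz and Nevanlinna \cite{Akh}.

The scalar prototype of Lemma~\ref{lem.key} is due to Heins \cite{Heins} and de Branges \cite{dB}. Our use of it in Lemma~\ref{lem.order} follows the strategy of de Branges' ordering theorem \cite[Theorem~35]{dB}, although we do not introduce spaces of entire functions. The Weyl theory and the compactness argument below follow the real case \cite{Rem,Rom}. For general higher order systems, Arov and Dym \cite{AD} obtain uniqueness theorems by adding a chain of inner functions to the data. No such additional data is needed here.

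\section{Direct problem: proofs of Theorems~\ref{thm.direct} and \ref{thm.dict}}\label{sec.c}

\subsection{Algebraic preliminaries}
For $y\in\bbC^4$, put
\begin{equation}
u=(y_1,y_4)^T,\qquad v=(\overline{y_2},\overline{y_3})^T.
\label{c1}
\end{equation}
In these coordinates $\bbH$ acts as $(u,v)\mapsto(Hu,Hv)$. In particular, $0\leq\bbH\leq I$ for a Hamiltonian. Also, a non-zero null vector of $\bbH$ gives a non-zero null vector of $H$, and therefore determines $H$ if $\Tr H=1$. Multiplying out, we find
\begin{equation}
\Omega\bbH+\bbH\Omega=(\Tr H)\,\Omega
\label{c2}
\end{equation}
for every Hermitian $H$. If $P$ is a rank one orthogonal projection, then $\bbP$ is a projection, and \eqref{c2} gives
\begin{equation}
\bbP\Omega\bbP=0.
\label{c3}
\end{equation}

On $\bbC^4$, and pointwise on $\calH$, define a unitary involution $S$ and an anti-unitary involution $\calC$ by
$$
Sy=\diag(\sigma_3,-\sigma_3)y,\qquad \calC y=\diag(\sigma_1,\sigma_1)\overline y.
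$$
On $\bbC^2$ we use the same letters for $S\xi=\sigma_3\xi$ and $\calC\xi=\sigma_1\overline\xi$. In all cases $S\calC=-\calC S$. Both maps commute with $\bbH$, while $S\Omega=-\Omega S$ and $\calC\Omega=\Omega\calC$. Hence
\begin{equation}
Y(x,-z)=SY(x,z)S,\qquad Y(x,\overline z)=\calC Y(x,z)\calC.
\label{c4}
\end{equation}

\subsection{The Weyl solution}
If $y'=\Omega\bbH f$ and $\widetilde y\,'=\Omega\bbH\widetilde f$, then
\begin{equation}
(\widetilde y^*\Omega y)'=\widetilde f^*\bbH y-\widetilde y^*\bbH f.
\label{c5}
\end{equation}
In particular $Y(x,\overline z)^*\Omega Y(x,z)=\Omega$, and so also $Y(x,z)\Omega Y(x,\overline z)^*=\Omega$.

\begin{lemma}\label{lem.green}
If in addition $y,f,\widetilde y,\widetilde f\in\calH$, then for every $x\geq0$
$$
\widetilde y(x)^*\Omega y(x)=\int_x^\infty(\widetilde y^*\bbH f-\widetilde f^*\bbH y).
$$
\end{lemma}
\begin{proof}
By \eqref{c5}, $\widetilde y^*\Omega y$ has a limit at infinity. The derivatives of $y$ and $\widetilde y$ are square integrable, so both functions are $O(\sqrt x)$. By \eqref{c2},
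$$
\abs{\widetilde y^*\Omega y}\leq\abs{\widetilde y}\,\abs{\bbH y}+\abs{\bbH\widetilde y}\,\abs{y}\leq\sqrt x\,h(x),\qquad x\geq1,
$$
with $h\in L^2(1,\infty)$. Since $x^{-1/2}\notin L^2(1,\infty)$, the limit is zero.
\end{proof}

For $z\notin\bbR$, let $N_H(z)=\{\xi\in\bbC^4:Y(\cdot,z)\xi\in\calH\}$. By the lemma,
\begin{equation}
\xi^*\Omega\xi=2\ii\Im z\,\norm{Y(\cdot,z)\xi}^2,\qquad\xi\in N_H(z).
\label{c6}
\end{equation}
The Hermitian matrix $\ii\Omega$ has signature $(2,2)$, so $\dim N_H(z)\leq2$. On the other hand, for $\xi$ in the plane $Y(x,z)^{-1}(\{0\}\oplus\bbC^2)$, identity \eqref{c5} gives
\begin{equation}
\int_0^x(Y\xi)^*\bbH Y\xi\leq\frac{\abs{\xi}^2}{2\abs{\Im z}}.
\label{c7}
\end{equation}
Every limit point of these planes as $x\to\infty$ therefore lies in $N_H(z)$. So $\dim N_H(z)=2$.

Suppose that a non-zero $\xi\in\{0\}\oplus\bbC^2$ lies in $N_H(z)$. By \eqref{c6}, $\bbH Y\xi=0$ a.e. Hence $Y\xi$ is constant and $\bbH\xi=0$ a.e., which means that $H=H_\infty$. In that case $N_H(z)=\{0\}\oplus\bbC^2$. For all other $H$, the plane $N_H(z)$ is the graph of a unique matrix $M(z)=M_H(z)$. Viewing $\Psi_z$ as an operator from $\bbC^2$ to $\calH$, we get from Lemma~\ref{lem.green}
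\begin{equation}
M(z)-M(w)^*=(z-\overline w)\Psi_w^*\Psi_z.
\label{c8}
\end{equation}

\subsection{The resolvent}
Let $H\not=H_\infty$. For compactly supported $f\in\calH$, set
\begin{gather*}
(T(z)f)(x)=-Y(x,z)\Omega\int_x^\infty Y(t,\overline z)^*\bbH(t)f(t)\dd t,\\
\begin{pmatrix}F^0(z)f\\F(z)f\end{pmatrix}=\int_0^\infty Y(t,\overline z)^*\bbH(t)f(t)\dd t\in\bbC^2\oplus\bbC^2.
\end{gather*}
These are entire functions of $z$, and $T(z)f$ vanishes to the right of the support of $f$. For $z\notin\bbR$, put
\begin{equation}
R(z)f=T(z)f+\Psi_zF(z)f.
\label{c9}
\end{equation}
The function $y=R(z)f$ lies in $\calH$, solves $y'=\Omega\bbH(zy+f)$, and has $y(0)\in\{0\}\oplus\bbC^2$. Lemma~\ref{lem.green} gives
$$
\jap{R(z)f,g}-\jap{f,R(w)g}=(z-\overline w)\jap{R(z)f,R(w)g}.
$$
In particular, $\Im\jap{R(z)f,f}=\Im z\,\norm{R(z)f}^2$. Consequently $R(z)$ extends to $\calH$, satisfies the resolvent identity, is holomorphic, and
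\begin{equation}
\norm{R(z)}\leq\abs{\Im z}^{-1},\qquad R(z)^*=R(\overline z),\qquad\Im R(z)/\Im z\geq0.
\label{c10}
\end{equation}
Applying Lemma~\ref{lem.green} to $y=(\Psi_z-\Psi_w)\xi$ and $\widetilde y=R(\overline z)f$, we also find
\begin{equation}
\Psi_z-\Psi_w=(z-w)R(z)\Psi_w.
\label{c11}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.direct}]
(i) By \eqref{c11} and \eqref{c8}, $\Psi_z$ and $M(z)$ are holomorphic. The first two conditions in \eqref{b2} follow from \eqref{c8}. By \eqref{c4}, $N_H(-z)=SN_H(z)$ and $N_H(\overline z)=\calC N_H(z)$. Therefore
\begin{equation}
\Psi_{-z}S=S\Psi_z,\qquad\Psi_{\overline z}\,\calC=\calC\Psi_z.
\label{c12}
\end{equation}
At $x=0$ these relations read $M(-z)=-\sigma_3M(z)\sigma_3$ and $M(\overline z)=\sigma_1\overline{M(z)}\sigma_1$. Since $M(\overline z)=M(z)^*$, the second one is equivalent to $M_{11}=M_{22}$.

(ii) The first two conditions in \eqref{b2} are equivalent to the Herglotz representation
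$$
M(z)=A+Bz+\int_{-\infty}^\infty\Bigl(\frac1{s-z}-\frac s{1+s^2}\Bigr)\dd\Sigma(s),
$$
with unique $A=A^*$, $B\geq0$ and $\Sigma\geq0$, where $\int(1+s^2)^{-1}\dd\Sigma$ is finite. By uniqueness, the other two conditions mean that $A=K(c)$, $B=\alpha I$, $\Sigma_{11}=\Sigma_{22}$ and $\Sigma(-\Delta)=\sigma_3\Sigma(\Delta)\sigma_3$ for bounded Borel sets $\Delta$. Positivity then amounts to $\abs{\Sigma_{12}}\leq\Sigma_{11}$. These are exactly the measures \eqref{a4}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.dict}}\label{sec.dict}
\emph{Step 1: the block recurrence.}
Put $A_n=K(a_n)$ and $B_n=K(b_n)$. For a row vector $r=(r',r'')$, let
$$
E(r)=\begin{pmatrix}0&\overline{r'}&\overline{r''}&0\\r'&0&0&r''\end{pmatrix},\quad\text{ so that }\quad E(r)y=\begin{pmatrix}\overline{rv}\\ru\end{pmatrix}
$$
in the notation \eqref{c1}. The $4\times4$ matrix associated with $r^*r$ is $E(r)^*E(r)$, and $E(r)\Omega E(\rho)^*=K(\overline{\det(r,\rho)})$. Relation \eqref{b4} implies
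\begin{equation}
a_n\det(r_{n+1},r_n)=1,\qquad n\geq-1.
\label{c13}
\end{equation}
Thus the matrices $E_n=E(r_n)$ satisfy
$$
E_n\Omega E_n^*=0,\quad E_{n+1}\Omega E_n^*=A_n^{-1},\quad A_{n-1}E_{n-1}+B_nE_n+A_nE_{n+1}=0.
$$
Let $y$ solve \eqref{b1} on $[0,L)$ with $H$ as in \eqref{b5}. By the first identity, $X_n=E_ny(x)$ is constant on $[\ell_n,\ell_{n+1}]$, and $y(\ell_{n+1})=y(\ell_n)+z\Omega E_n^*X_n$. Put $X_{-1}=E_{-1}y(0)$. Applying the third identity to $y(\ell_n)$ and using the second, we obtain
\begin{equation}
A_{n-1}X_{n-1}+B_nX_n+A_nX_{n+1}=zX_n,\qquad n\geq0.
\label{c14}
\end{equation}
Since $E_{-1}=(-\sigma_1,0)$ and $E_0=(0,I)$, the map $y\mapsto X$ is a bijection onto the solutions of \eqref{c14}. Moreover,
\begin{equation}
\int_{\ell_n}^{\ell_{n+1}}y^*\bbH y=X_n^*X_n.
\label{c15}
\end{equation}
The matrix solution with initial value $\binom IM$ corresponds to $X_{-1}=-\sigma_1$, $X_0=M$.

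\emph{Step 2: the case $L=\infty$.}
We identify $\ell^2\oplus\ell^2$ with $\ell^2(\bbN_0;\bbC^2)$. Since $J_{\min}^*=CJ_{\max}C$, the closed symmetric operator
$$
\begin{pmatrix}0&J_{\min}\\CJ_{\min}C&0\end{pmatrix}\quad\text{ has the adjoint }\quad\begin{pmatrix}0&J_{\max}\\CJ_{\max}C&0\end{pmatrix}.
$$
An eigenvector of the adjoint with a non-real eigenvalue is a square summable solution of \eqref{c14} with $X_{-1}=0$. By Step~1, it gives a non-zero vector in $N_H(z)\cap(\{0\}\oplus\bbC^2)$, which is impossible. So the two operators coincide, and $J_{\min}=J_{\max}$.

\emph{Step 3: the case $L<\infty$.}
For $f,g\in\Dom J_{\max}$, let $[f,g]=\sum_n((Jf)_ng_n-f_n(Jg)_n)$. The domains of Jacobi operators are exactly the subspaces of $\Dom J_{\max}$ that equal their own annihilator with respect to this form.

Put $\Gamma_nf=a_n(f_{n+1}r_n-f_nr_{n+1})$. Then $\Gamma_nf-\Gamma_{n-1}f=(Jf)_nr_n$ is summable, so $\Gamma f$ exists. By \eqref{c13},
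$$
[f,g]=\lim a_n(f_{n+1}g_n-f_ng_{n+1})=\det(\Gamma f,\Gamma g).
$$
Again by \eqref{c13}, for a column vector $u\in\bbC^2$ we have
\begin{equation}
f_n=r_nu,\quad f_{n+1}=r_{n+1}u\quad\Longrightarrow\quad\Gamma_nf=(-u_2,u_1).
\label{c16}
\end{equation}
The sequences $(r_nu)_{n\geq0}$ lie in $\Dom J_{\max}$, so $\Gamma$ maps onto $\bbC^2$. Hence the subspaces in question are the preimages of lines under $\Gamma$. This proves (ii).

\emph{Step 4: the Weyl function.}
For a Jacobi operator $J$, consider the self-adjoint operator
$$
\bJ=\begin{pmatrix}0&J\\J^*&0\end{pmatrix},\qquad\Dom\bJ=C\Dom J\oplus\Dom J,
$$
and the coordinate maps $\Pi_n:X\mapsto X_n$. Let $y=\Psi_z\xi$ for the Hamiltonian \eqref{b5}, \eqref{b6}, and write $X_n=(\overline{g_n},f_n)^T$ for $n\geq0$. By \eqref{c14} and \eqref{c15}, $f,g\in\Dom J_{\max}$.

If $L<\infty$, then $E(\rho)y$ is constant and square integrable on $[L,\infty)$, so $\rho u(L)=\rho v(L)=0$. Apply \eqref{c16} with $u(\ell_{n+1})$ and with $v(\ell_{n+1})$, and let $n\to\infty$. This gives $\Gamma f,\Gamma g\in\bbC\rho$. So in both cases $X\in\Dom\bJ$, and $(\bJ-z)X=\Pi_0^*\xi$ by \eqref{c14}. Therefore
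$$
M_H(z)=\Pi_0(\bJ-z)^{-1}\Pi_0^*.
$$
This is the Stieltjes transform of a measure of total mass $I$. By Theorem~\ref{thm.direct}, it equals $M_{\nu,\psi}$ for a normalised pair. Since $\bJ$ preserves finitely supported sequences, all moments are finite, and
\begin{equation}
\int_{-\infty}^\infty s^k\dd\Sigma(s)=\Pi_0\bJ^k\Pi_0^*,\qquad k\geq0.
\label{c17}
\end{equation}
Finally, the second column of $(\bJ-z)^{-1}$ consists of $J(\abs{J}^2-z^2)^{-1}$ and $z(\abs{J}^2-z^2)^{-1}$. This gives \eqref{a2} for $f(s)=(s^2-z^2)^{-1}$. As $\delta_0\in\Dom J^*$, all four expressions in \eqref{a2} are integrals of $f$ against finite measures. Hence \eqref{a2} holds for all bounded Borel $f$. \qed

\section{Equivariant matrix functions}\label{sec.d}

\subsection{Definition and growth}
Let $X(z)$ be a function on $\bbC$ or on $\bbC\setminus\bbR$ whose values are operators between spaces equipped with $S$ and $\calC$. We call it \emph{equivariant} if
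$$
X(\overline z)\,\calC=\calC X(z)\quad\text{ and }\quad X(-z)S=\pm SX(z),
$$
with a sign independent of $z$. Products of equivariant functions are equivariant, and so is the adjoint of a constant one. By \eqref{c4} and \eqref{c12}, the functions $T(z)$, $F(z)$ and $\Psi_z$ are equivariant.

Let $s_1\geq s_2$ denote the singular values of a $2\times2$ matrix. For an equivariant $2\times2$ matrix function $X$, the functions $s_j(X(z))$ are even in $z$. On the imaginary axis we have $\overline z=-z$, and the two conditions give
\begin{equation}
X(\ii t)=\begin{pmatrix}p&\mp\overline q\\q&\pm\overline p\end{pmatrix},\quad\text{ so }\quad s_1(X(\ii t))=s_2(X(\ii t))=\abs{\det X(\ii t)}^{1/2}.
\label{d1}
\end{equation}
In particular, \emph{a holomorphic equivariant $X\not\equiv0$ is invertible outside a discrete set.}

We need the following classical facts; see \cite[Chapter~1]{dB} or \cite[Chapter~6]{RR}. A function is of \emph{bounded type} in the upper half-plane if it is a ratio of two bounded holomorphic functions there. Such functions form a field, which contains all holomorphic functions with non-negative imaginary part. For a holomorphic $h\not\equiv0$ of bounded type, the \emph{mean type} $\limsup_{t\to+\infty}t^{-1}\log\abs{h(\ii t)}$ is finite, and it is additive under multiplication. By Krein's theorem, an entire function of bounded type in both half-planes has exponential type equal to the larger of its two mean types.

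For a holomorphic equivariant $X\not\equiv0$ with entries of bounded type, put
$$
\tau(X)=\limsup_{t\to+\infty}t^{-1}\log\norm{X(\ii t)}.
$$

\begin{lemma}\label{lem.type}
The number $\tau(X)$ is finite, and $\tau(X_1X_2)=\tau(X_1)+\tau(X_2)$. Suppose that $X\not\equiv0$ is also entire. If $\tau(X)\leq0$, then $X$ has exponential type zero. Furthermore, $X(\ii t)$ cannot tend to zero as $t\to+\infty$.
\end{lemma}
\begin{proof}
By \eqref{d1}, $2\tau(X)$ is the mean type of $\det X$, which gives the first claim. The second follows from Krein's theorem, because the behaviour of $X$ in the lower half-plane is obtained by reflection. If $X(\ii t)\to0$, then $X$ has type zero and is bounded on the imaginary axis. By the Phragm\'en--Lindel\"of principle it is constant, and hence zero.
\end{proof}

\subsection{A matrix version of the Heins--de Branges lemma}

\begin{lemma}\label{lem.key}
Let $\Phi_1$, $\Phi_2$ be entire equivariant $2\times2$ matrix functions of exponential type zero. Suppose that
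$$
\min\{s_j(\Phi_1(z)),s_{3-j}(\Phi_2(z))\}\leq1\quad\text{ for }\abs{\Im z}\geq1,\quad j=1,2.
$$
Then $\Phi_1$ or $\Phi_2$ is constant.
\end{lemma}
\begin{proof}
Suppose that neither is constant. Put $p_j=\log^+s_j(\Phi_1)$, $q_j=\log^+s_j(\Phi_2)$, and
$$
(p,q)=\begin{cases}(p_1,q_2),&\Re z\geq0,\\(p_2,q_1),&\Re z\leq0.\end{cases}
$$
The functions $p_j$, $q_j$ are locally Lipschitz. By \eqref{d1}, so are $p$ and $q$. The hypothesis says that $pq=0$ for $\abs{\Im z}\geq1$.

\emph{Step 1: a differential inequality.}
The functions
$$
p_1=\log^+\norm{\Phi_1}\quad\text{ and }\quad p_1+p_2=\max\{0,\log\norm{\Phi_1},\log\abs{\det\Phi_1}\}
$$
are subharmonic. If $w$ is locally Lipschitz and $\Delta w$ is a locally finite signed measure, then $\Delta(w^2)=2\abs{\nabla w}^2+2w\Delta w$; to see this, test $\Delta w$ against $w\varphi$ with $\varphi\in C_0^\infty$. Since $p_1\geq p_2\geq0$, we have
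$$
p_1\Delta p_1+p_2\Delta p_2=(p_1-p_2)\Delta p_1+p_2\Delta(p_1+p_2)\geq0.
$$
Therefore
\begin{equation}
\Delta(p_1^2+p_2^2)\geq2(\abs{\nabla p_1}^2+\abs{\nabla p_2}^2).
\label{d2}
\end{equation}
Write $z=e^{t+\ii\theta}$, and let $\norm{\cdot}_t$ be the norm in $L^2(\dd\theta)$ on the circle $\abs{z}=e^t$. The functions $p_j$ are even, so
$$
m_p(t):=\norm{p}_t^2=\tfrac12(\norm{p_1}_t^2+\norm{p_2}_t^2),
$$
and the same relation holds for the derivatives in $t$ and $\theta$. Integrating \eqref{d2} over $\theta$ gives, in the sense of distributions,
\begin{equation}
m_p''\geq2(\norm{\partial_tp}_t^2+\norm{\partial_\theta p}_t^2).
\label{d3}
\end{equation}
So $m_p$ is convex. It is bounded as $t\to-\infty$, and hence non-decreasing. If it were constant, then $p_1$ would be constant by \eqref{d3}, and so would $\Phi_1$ by Liouville's theorem. Thus $m_p$ and its right derivative $m_p'$ are positive for large $t$.

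For such $t$, put $\kappa_p(t)=\norm{\partial_\theta p}_t/\norm{p}_t$. Since $m_p'\leq2\norm{p}_t\norm{\partial_tp}_t$ a.e., \eqref{d3} yields
$$
m_p''\geq4\norm{\partial_tp}_t\norm{\partial_\theta p}_t\geq2\kappa_pm_p'\quad\text{ a.e.}
$$
The function $\log m_p'$ is non-decreasing, so for a sufficiently large $t_0$
\begin{equation}
\log m_p'(t)\geq\log m_p'(t_0)+2\int_{t_0}^t\kappa_p,\qquad t\geq t_0.
\label{d4}
\end{equation}
The same holds for $q$.

\emph{Step 2: a lower bound for $\kappa_p+\kappa_q$.}
Let $\theta_p$ and $\theta_q$ be the angular measures of the sets $\{p>0\}$ and $\{q>0\}$ on the circle $\abs{z}=e^t$. These sets overlap only in the strip $\abs{\Im z}<1$, so
$$
\theta_p+\theta_q\leq2\pi+4\arcsin e^{-t}\leq2\pi(1+e^{-t}).
$$
If $\theta_p<2\pi$, then Wirtinger's inequality on each arc of $\{p>0\}$ gives $\kappa_p\geq\pi/\theta_p$, and similarly for $q$. If both measures are less than $2\pi$, it follows that
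$$
\kappa_p+\kappa_q\geq\frac{4\pi}{\theta_p+\theta_q}\geq2-2e^{-t}.
$$
If one of them equals $2\pi$, the other is at most $2\pi e^{-t}$. Then $\kappa_p+\kappa_q\geq e^t/2$, so the same bound holds for large $t$.

\emph{Step 3: conclusion.}
By \eqref{d4} and Step~2, $m_p'(t)m_q'(t)\geq ce^{4t}$ for large $t$, with $c>0$. On the other hand, convexity and zero exponential type give $m_p'(t)\leq m_p(t+1)=o(e^{2t})$, and likewise for $q$. This is a contradiction.
\end{proof}

\section{Uniqueness: proof of Theorem~\ref{thm.main}(i)}\label{sec.e}

\subsection{The plan}
Let $H_1$ and $H_2$ have the same Weyl function $M$. Objects attached to $H_j$ carry the index $j$, and we write $T_j=T_j(0)$. The proof has four steps.
\begin{enumerate}[\rm (i)]
\item Construct an operator $V$ that intertwines the two resolvents.
\item Use Lemma~\ref{lem.key} to compare any point $x_1$ of the first system with any point $x_2$ of the second.
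\item Find a monotone curve in the $(x_1,x_2)$-plane along which the difference of the Weyl solutions is annihilated by both Hamiltonians.
\item Deduce that $H_1=H_2$.
\end{enumerate}

\subsection{Step (i): the intertwining operator}
Let $\calK_j\subset\calH_j$ be the closed span of the ranges of $\Psi_{j,z}$, $z\notin\bbR$. By \eqref{c8} and continuity, $\Psi_{j,w}^*\Psi_{j,z}$ does not depend on $j$. Hence there is a partial isometry $V:\calH_1\to\calH_2$, with initial space $\calK_1$ and final space $\calK_2$, such that
$$
V\Psi_{1,z}=\Psi_{2,z},\qquad V^*\Psi_{2,z}=\Psi_{1,z}.
$$
By \eqref{c12}, $V$ commutes with $S$ and $\calC$. By \eqref{c10} and \eqref{c11}, the subspace $\calK_j$ reduces $R_j(z)$, and $VR_1(z)=R_2(z)V$.

Let $f\in\calH_1$ and $g\in\calH_2$ have compact support. Insert \eqref{c9} into the identity $\jap{VR_1(z)f,g}=\jap{Vf,R_2(\overline z)g}$. The terms containing $M$ cancel, and we are left with
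$$
\jap{VT_1(z)f,g}-\jap{f,V^*T_2(\overline z)g}=(F_2(\overline z)g)^*F_1^0(z)f-(F_2^0(\overline z)g)^*F_1(z)f.
$$
Letting $z\to0$, we obtain
\begin{equation}
\jap{VT_1f,g}-\jap{f,V^*T_2g}=\Bigl(\Omega\int_0^\infty\bbH_2g\Bigr)^*\int_0^\infty\bbH_1f.
\label{e1}
\end{equation}

\subsection{Step (ii): the ordering lemma}
Denote by $\chi_\Delta$ the operator of multiplication by the indicator of $\Delta$. Define two subsets of $[0,\infty)^2$:
\begin{align*}
\calA_1&=\{(x_1,x_2):\chi_{[x_2,\infty)}VT_1\chi_{[0,x_1]}=0\},\\
\calA_2&=\{(x_1,x_2):\chi_{[x_1,\infty)}V^*T_2\chi_{[0,x_2]}=0\}.
\end{align*}

\begin{lemma}\label{lem.order}
We have $\calA_1\cup\calA_2=[0,\infty)^2$.
\end{lemma}
\begin{proof}
Suppose that $(x_1,x_2)$ lies in neither set. Then there are $f_j,g_j\in\calH_j$, with $f_j$ supported in $[0,x_j]$ and $g_j$ supported in $[x_j,\infty)$, such that
$$
\jap{VT_1f_1,g_2}\not=0\quad\text{ and }\quad\jap{V^*T_2f_2,g_1}\not=0.
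$$
By linearity, we may take all four functions to be eigenvectors of $S$. If $Sf=\pm f$, then the constant operator $\bff:\bbC^2\to\calH$, $\bff\xi=\xi_1f+\xi_2\calC f$, is equivariant. Define $\bff_j$ and $\bfg_j$ in this way, and put
\begin{gather*}
\Phi_1(z)=\bfg_2^*VT_1(z)\bff_1,\qquad\Phi_2(z)=\bfg_1^*V^*T_2(z)\bff_2,\\
U_j(z)=F_j(z)\bff_j,\qquad W_j(z)=\bfg_j^*\Psi_{j,z}.
\end{gather*}
All these are equivariant $2\times2$ matrix functions. The functions $\Phi_j$ are entire, and $\Phi_j(0)\not=0$. The conditions on the supports give $\bfg_j^*T_j(z)\bff_j=0$. Hence, by \eqref{c9},
\begin{equation}
\begin{gathered}
\Phi_1+W_2U_1=\bfg_2^*VR_1\bff_1,\qquad\Phi_2+W_1U_2=\bfg_1^*V^*R_2\bff_2,\\
W_1U_1=\bfg_1^*R_1\bff_1,\qquad W_2U_2=\bfg_2^*R_2\bff_2.
\end{gathered}
\label{e2}
\end{equation}
By \eqref{c10} and polarisation, the four right hand sides are $O(1/\abs{\Im z})$ and have entries of bounded type.

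By Lemma~\ref{lem.type}, the first line of \eqref{e2} shows that none of $U_j$, $W_j$ vanishes identically. So these functions are invertible outside a discrete subset of $\bbC\setminus\bbR$. By \eqref{c11} with a fixed $w$, the entries of $W_j$ are of bounded type. The same then holds for $U_j=W_j^{-1}(W_jU_j)$ and for $\Phi_j$. Now
$$
\tau(W_2U_1)+\tau(W_1U_2)=\tau(W_1U_1)+\tau(W_2U_2)\leq0.
$$
If a term on the left were negative, the corresponding $\Phi_j(\ii t)$ would tend to zero, contrary to Lemma~\ref{lem.type}. So both terms vanish. Thus $\tau(\Phi_j)\leq0$, and $\Phi_1$, $\Phi_2$ have exponential type zero.

Put $Z=U_2^{-1}U_1$. Then $W_2U_1=(W_2U_2)Z$ and $W_1U_2=(W_1U_1)Z^{-1}$. Since $s_{3-j}(Z^{-1})=1/s_j(Z)$, \eqref{e2} gives, with a constant $c>0$,
$$
s_j(\Phi_1)\leq c\,\frac{1+s_j(Z)}{\abs{\Im z}},\qquad s_{3-j}(\Phi_2)\leq c\,\frac{1+1/s_j(Z)}{\abs{\Im z}}.
$$
Hence
\begin{equation}
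\min\{s_j(\Phi_1(z)),s_{3-j}(\Phi_2(z))\}\leq2c/\abs{\Im z},\qquad j=1,2,
\label{e3}
\end{equation}
first outside a discrete set, and then for all $z\notin\bbR$ by continuity. By Lemma~\ref{lem.key} applied to $\Phi_j/2c$, one of the two functions is a non-zero constant. By \eqref{e3} and \eqref{d1}, the other one tends to zero along the imaginary axis. This contradicts Lemma~\ref{lem.type}.
\end{proof}

\subsection{Step (iii): the matching curve}
The sets $\calA_j$ are closed, because the projections in their definition are strongly continuous in $x_1$ and $x_2$. A point stays in $\calA_1$ if $x_1$ is decreased or $x_2$ is increased. Also, $(0,t)\in\calA_1$ and $(t,0)\in\calA_2$. For $t\geq0$, put
$$
x_1(t)=\max\{x\in[0,t]:(x,t-x)\in\calA_1\},\qquad x_2(t)=t-x_1(t).
$$
By Lemma~\ref{lem.order} and closedness,
\begin{equation}
(x_1(t),x_2(t))\in\calA_1\cap\calA_2.
\label{e4}
\end{equation}
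Let $t'>t$. Then $(x_1(t),t'-x_1(t))\in\calA_1$, so $x_1(t')\geq x_1(t)$. If we had $x_2(t')<x_2(t)$, then $(t-x_2(t'),x_2(t'))\in\calA_1$ would contradict the maximality of $x_1(t)$. So both functions are non-decreasing. As their sum is $t$, they are $1$-Lipschitz.

From now on $z=\ii$, and we write $\Psi_j=\Psi_{j,\ii}$. Put
$$
G_j(t)=x_j'(t)H_j(x_j(t)),\qquad D(t)=\Psi_2(x_2(t))-\Psi_1(x_1(t)).
$$
Then $D$ is locally Lipschitz, $D(0)=0$, and
\begin{equation}
D'(t)=\ii\Omega\bigl(\bbG_2(t)\Psi_2(x_2(t))-\bbG_1(t)\Psi_1(x_1(t))\bigr)\quad\text{ a.e.}
\label{e5}
\end{equation}

\begin{lemma}\label{lem.curve}
We have $\bbG_1D=\bbG_2D=0$ almost everywhere.
\end{lemma}
\begin{proof}
Fix $\lambda>0$, $\eta\in\bbC^4$ and $\xi\in\bbC^2$. Let $f=\chi_{[0,x_1(\lambda)]}\eta$ and $g=\Psi_2\xi$. Put $t_m=m\lambda/n$. For $1\leq m\leq n$, let $f_m$ be the restriction of $f$ to $[x_1(t_{m-1}),x_1(t_m)]$, and let $g_m$ be the restriction of $g$ to $[x_2(t_{m-1}),x_2(t_m)]$.

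By \eqref{e4} at $t_m$, the part of $g$ to the right of $x_2(t_m)$ is orthogonal to $VT_1f_m$. For $f_m$ and the part of $g$ to the left of $x_2(t_{m-1})$, the second term in \eqref{e1} vanishes, by \eqref{e4} at $t_{m-1}$. Therefore
$$
\jap{VT_1f,g}=\sum_{m=1}^n\Bigl(\Omega\int_0^{x_2(t_{m-1})}\bbH_2g\Bigr)^*\int_{t_{m-1}}^{t_m}\bbG_1\eta+\sum_{m=1}^n\jap{VT_1f_m,g_m}.
$$
Here $\norm{T_1f_m}\leq\abs{\eta}\lambda^{3/2}/n$ and $\sum_m\norm{g_m}\leq\sqrt n\,\norm{g}$, so the last sum tends to zero as $n\to\infty$. Since $g'=\ii\Omega\bbH_2g$, we obtain
$$
\jap{VT_1f,\Psi_2\xi}=\ii\int_0^\lambda\xi^*\bigl(\Psi_2(x_2(t))-\Psi_2(0)\bigr)^*\bbG_1(t)\eta\,\dd t.
$$
The left hand side equals $\jap{T_1f,\Psi_1\xi}$. By Fubini's theorem,
$$
\jap{T_1f,\Psi_1\xi}=\ii\int_0^\lambda\xi^*\bigl(\Psi_1(x_1(t))-\Psi_1(0)\bigr)^*\bbG_1(t)\eta\,\dd t.
$$
Since $\Psi_1(0)=\Psi_2(0)$, it follows that $\int_0^\lambda D^*\bbG_1=0$ for all $\lambda$. So $\bbG_1D=0$ a.e. The properties of the curve used here are symmetric in the two systems, so also $\bbG_2D=0$ a.e.
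\end{proof}

\subsection{Step (iv): the Hamiltonians coincide}
We first modify the curve so that $D\equiv0$.

Let $(t_-,t_+)$ be a component of the open set $\{D\not=0\}$, and let $G=G_1+G_2$. Then $G\geq0$, $\Tr G=1$ and $\bbG D=0$. So $G$ is a rank one projection a.e.\ on this interval. Since $\Ran\bbG_j\subset\Ran\bbG$, relations \eqref{e5} and \eqref{c3} give $\bbG D'=0$ there.

Near any point of $(t_-,t_+)$, one of the vectors \eqref{c1} formed from a column of $D$ is a non-vanishing Lipschitz function $w$ with $Gw=Gw'=0$ a.e. Then $w'$ is parallel to $w$, so the line $\bbC w$ is locally constant. Hence $G$ equals a.e.\ a constant projection $P$ on $(t_-,t_+)$. As $0\leq G_j\leq P$, we get $H_j=P$ a.e.\ on $(x_j(t_-),x_j(t_+))$.

Since $D(t_-)=0$, the matrices $\Psi_j(x_j(t_-))$ have a common value $\Theta$. By \eqref{c3}, on the above intervals
$$
\Psi_j(x)=\Theta+\ii(x-x_j(t_-))\Omega\bbP\Theta,\qquad\bbP\Psi_j(x)=\bbP\Theta.
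$$
Since $D\not=0$ on $(t_-,t_+)$, we have $\bbP\Theta\not=0$. The columns of $\Psi_j$ belong to $\calH_j$, so both intervals are bounded, and $t_+<\infty$. Then $D(t_+)=0$, which shows that the two intervals have equal length.

On each component $(t_-,t_+)$, replace $x_j(t)$ by $x_j(t_-)+(t-t_-)/2$. The new functions are still non-decreasing with sum $t$, and now
$$
\Psi_1(x_1(t))=\Psi_2(x_2(t))=:\Psi(t)\quad\text{ for all }t\geq0.
$$
Define $G_j$ from the new curve. By \eqref{e5}, $(\bbG_2-\bbG_1)\Psi=0$ a.e. The matrix $\Psi(t)$ has rank two, so $G_2-G_1$ is singular. Moreover, \eqref{c2} gives
$$
\Tr(G_2-G_1)\,\Psi(t)^*\Omega\Psi(t)=0\quad\text{ a.e.}
$$
Let $t_*=\inf\{t:\Psi(t)^*\Omega\Psi(t)=0\}\leq\infty$. For a.e.\ $t<t_*$, the matrix $G_2-G_1$ is Hermitian, singular and traceless, and so it is zero. Hence $x_1(t)=x_2(t)=t/2$ for $t<t_*$, and $H_1=H_2$ a.e.\ on $[0,t_*/2)$.

If $t_*<\infty$, then Lemma~\ref{lem.green} gives $\bbH_j\Psi_j=0$ a.e.\ on $(t_*/2,\infty)$. So both $\Psi_j$ equal the constant $\Psi(t_*)$ there, and $\bbH_1$, $\bbH_2$ have a common non-zero null vector. Thus $H_1=H_2$ a.e.\ on this half-line as well. \qed

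\section{Surjectivity: proof of Theorem~\ref{thm.main}(ii)}\label{sec.f}

\subsection{Step (i): pairs with finite moments}
For a Jacobi matrix, let $P_n(z)$ be the $2\times2$ solution of \eqref{c14} with $P_{-1}=0$ and $P_0=I$. Then $P_n(z)=\sum_{k\leq n}P_{n,k}z^k$ with an invertible $P_{n,n}$.

The moment problem \eqref{b7} is the same as \eqref{c17}. For a pair with finite moments, it is also equivalent to
\begin{equation}
\int_{-\infty}^\infty P_n(s)\,\dd\Sigma(s)\,P_m(s)^*=\delta_{n,m}I,\qquad n,m\geq0.
\label{f1}
\end{equation}
Indeed, by induction $\sum_kP_{n,k}\Pi_0\bJ^k=\Pi_n$ on finitely supported sequences, so \eqref{c17} implies \eqref{f1}. Conversely, if \eqref{f1} holds, then both sides of \eqref{c17} solve the triangular system $\sum_kP_{n,k}\mu_k=\delta_{n,0}I$ for the matrices $\mu_k$.

\begin{lemma}\label{lem.GS}
Every normalised pair with infinite support and finite moments solves the moment problem of some Jacobi matrix.
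\end{lemma}
\begin{proof}
Put $d(c)=\diag(\overline c,c)$, and consider the matrix polynomials
$$
P(s)=\sum_kd(c_k)(s\sigma_1)^k.
$$
They are equivariant, and they form a complex vector space in which $c$ acts as left multiplication by $d(c)$. For two such polynomials, the matrix $\int P\,\dd\Sigma\,Q^*$ commutes with $S$ and $\calC$ by the symmetries of $\Sigma$. So it equals $d(c)$ for a number $c=:(P,Q)$. This defines a non-negative Hermitian form.

If $(P,P)=0$, then $\det P=0$ $\nu$-a.e. Since the support is infinite, $\det P\equiv0$, and $P=0$ by \eqref{d1}. So the form is an inner product.

Let $P_0=I,P_1,\dots$ be the orthonormal polynomials with positive leading coefficients. The anti-linear map $P\mapsto s\sigma_1P$ raises the degree by one and conjugates the leading coefficient. It satisfies $(s\sigma_1P,Q)=(s\sigma_1Q,P)$, because $\int sP\,\dd\Sigma\,Q^*$ has the form $\sigma_1d(c)=K(c)$ and is therefore Hermitian. It follows that
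$$
s\sigma_1P_n=a_{n-1}P_{n-1}+d(b_n)P_n+a_nP_{n+1}
$$
with $a_n>0$ and $b_n\in\bbC$. Multiplication by $\sigma_1$ turns this into \eqref{c14}, and \eqref{f1} holds by construction.
\end{proof}

\subsection{Step (ii): compactness}
Weak convergence of Hamiltonians is weak-$*$ convergence in $L^\infty$. So every sequence of Hamiltonians has a subsequence that converges weakly to a Hamiltonian.

\begin{lemma}\label{lem.cont}
If $H_n\to H$ weakly and $z_n\to z\notin\bbR$, then $N_{H_n}(z_n)\to N_H(z)$ as planes in $\bbC^4$.
\end{lemma}
\begin{proof}
On bounded intervals, the functions $Y_n(\cdot,z_n)$ are uniformly Lipschitz. Every uniform limit point solves the integral form of \eqref{b1} for $H$. So they converge to $Y(\cdot,z)$ locally uniformly. By \eqref{c6}, vectors in $N_{H_n}(z_n)$ satisfy \eqref{c7} for every $x$, and this inequality passes to the limit. So every limit point of the planes $N_{H_n}(z_n)$ lies in $N_H(z)$, and hence equals it.
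\end{proof}

\subsection{Step (iii): approximation}
Let $\calN_0\subset\calN$ be the set of all Weyl functions. It has three properties.

First, $\calN_0$ is closed under pointwise limits in $\calN$. Indeed, let $M_{H_n}\to M$ and let $H$ be a weak limit point of $H_n$. By Lemma~\ref{lem.cont}, $N_H(z)$ is the graph of $M(z)$.

Second, $\lambda\calN_0\subset\calN_0$ for $\lambda>0$. To see this, let $G=\diag(\lambda^{1/2},\lambda^{-1/2})$. If $y$ solves \eqref{b1}, then $\bbG^{-1}y$ solves the same system with $GHG$ in place of $H$, and has the same norm. A bi-Lipschitz change of the variable $x$ restores the trace normalisation. The resulting Weyl function is $\lambda M_H$.

Third, $M_{\nu,\psi}\in\calN_0$ for every normalised pair with bounded infinite support. Indeed, take a Jacobi operator with the matrix given by Lemma~\ref{lem.GS}. By \eqref{c17}, its matrix measure has the same moments as $\Sigma$. Since $\Sigma$ has compact support, the two measures coincide, and Theorem~\ref{thm.dict}(iii) applies.

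By scaling, and by adding a measure of small mass and passing to the limit, we get $M_{\nu,\psi}\in\calN_0$ for every pair with bounded support. Now add to such a pair the mass $\abs{c}t$ at the point $t$, with phase $c/\abs{c}$, and the mass $4\alpha t^2$ at the point $2t$, with phase $0$. This adds to $M_{\nu,\psi}$ the function
$$
\frac{\abs{c}tzI+t^2K(c)}{t^2-z^2}+\frac{4\alpha t^2z}{4t^2-z^2}\,I,
$$
which tends to $K(c)+\alpha zI$ as $t\to\infty$. So $\calN_0$ contains all functions \eqref{b3} in which $\nu$ has bounded support. Restricting a general $\nu$ to $[0,n]$ and letting $n\to\infty$, we conclude that $\calN_0=\calN$. \qed

\section{Proofs of Theorems~\ref{thm.main}(iii), \ref{thm.homeo}, \ref{thm.jac} and \ref{thm.mom}}\label{sec.g}

\subsection{Proof of Theorem~\ref{thm.homeo}}
If $H_n\to H$ weakly, then Lemma~\ref{lem.cont} gives $M_{H_n}(z_n)\to M_H(z)$ whenever $z_n\to z\notin\bbR$. This is locally uniform convergence. Conversely, let $M_{H_n}\to M_H$. Every weak limit point of $H_n$ has the Weyl function $M_H$, and so equals $H$ by Theorem~\ref{thm.main}(i). By compactness, $H_n\to H$. \qed

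\subsection{Hamiltonians with a prescribed initial part}

\begin{lemma}\label{lem.prefix}
Let $M=M_H$. Let $G$ be another Hamiltonian, with fundamental solution $Y_G$, and let $0<\ell<\infty$. Put $\Theta_z=Y_G(\cdot,z)\binom{I}{M(z)}$ and
$$
Q(z)=\frac{\Im M(z)}{\Im z}-\int_0^\ell\Theta_z^*\bbG\Theta_z\,\dd x,\qquad z\notin\bbR.
$$
Then $H=G$ on $[0,\ell]$ if and only if $Q(z)\geq0$ for all $z$. In this case, $Q\equiv0$ if and only if $H$ is a constant projection on $(\ell,\infty)$.
\end{lemma}
\begin{proof}
Let $H=G$ on $[0,\ell]$. Then $Q(z)=\int_\ell^\infty\Psi_z^*\bbH\Psi_z\geq0$ by \eqref{c8}. If $Q\equiv0$, then $\Psi_z$ is constant on $(\ell,\infty)$ and is annihilated by $\bbH$, so $H$ is a constant projection there. Conversely, let $H$ be a constant projection $P$ on $(\ell,\infty)$. Then $\bbP\Psi_z$ is constant there by \eqref{c3}, and square integrable, so it vanishes.

Now suppose that $Q\geq0$, and write $\Theta_z(\ell)=\binom{U(z)}{W(z)}$. By \eqref{c5},
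\begin{equation}
\Theta_z(\ell)^*\Omega\Theta_z(\ell)=2\ii\Im z\,Q(z),\qquad\Theta_{\overline z}(\ell)^*\Omega\Theta_z(\ell)=0.
\label{g1}
\end{equation}
The functions $U$ and $W$ are equivariant, with the signs $+$ and $-$ respectively. If $U\equiv0$, put $\widetilde H=H_\infty$. Otherwise $\widetilde M=WU^{-1}$ is meromorphic, and it satisfies \eqref{b2} by \eqref{g1} and equivariance. The sign of its imaginary part rules out poles. So $\widetilde M\in\calN$, and $\widetilde M=M_{\widetilde H}$ for some $\widetilde H$ by Theorem~\ref{thm.main}(ii).

In both cases, the columns of $\Theta_z(\ell)$ lie in $N_{\widetilde H}(z)$. Hence the Hamiltonian equal to $G$ on $[0,\ell]$ and to $\widetilde H(\cdot-\ell)$ afterwards has the Weyl function $M$. By Theorem~\ref{thm.main}(i), it is $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}(iii)}
In view of parts (i) and (ii), it suffices to prove the following for each $\ell>0$: we have $H=\diag(0,1)$ on $[0,\ell]$ if and only if $M_H=M_{\nu,\psi}$ with $\nu$ of total mass at most $1/\ell$.

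For $G=\diag(0,1)$ we have $\Theta_z(x)=\binom{I+zxM}{M}$. So the condition in Lemma~\ref{lem.prefix} reads
\begin{equation}
\ell\,M(z)^*M(z)\leq\Im M(z)/\Im z.
\label{g2}
\end{equation}
If $M=M_{\nu,\psi}$ and $\Sigma(\bbR)\leq I/\ell$, this is the Cauchy--Schwarz inequality in $L^2(\Sigma)$. Conversely, \eqref{g2} implies $t\norm{M(\ii t)}\leq1/\ell$ for $t>0$. By \eqref{b3},
$$
t\Im M_{11}(\ii t)=\alpha t^2+\int_0^\infty\frac{t^2}{s^2+t^2}\dd\nu(s).
$$
So $\alpha=0$ and the mass of $\nu$ is at most $1/\ell$. The difference $M-M_{\nu,\psi}$ is then constant. It tends to zero along the imaginary axis, so it vanishes. \qed

\subsection{Proof of Theorem~\ref{thm.mom}}
Let $(\nu,\psi)$ solve \eqref{b7}, and put $M=M_{\nu,\psi}$ and
$$
X_n(z)=\int_{-\infty}^\infty\frac{P_n(s)\,\dd\Sigma(s)}{s-z},\qquad n\geq0.
$$
By \eqref{f1} with $m=0$, this sequence solves \eqref{c14} with $X_{-1}=-\sigma_1$ and $X_0=M$. Again by \eqref{f1}, the columns of the matrices $P_n(s)^*$ form an orthonormal system in $L^2(\Sigma)$. They span all $\bbC^2$-valued polynomials. The entries of $X_n(z)\xi$ are the Fourier coefficients of the function $(s-z)^{-1}\xi$ in this system. Bessel's inequality gives
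\begin{equation}
\sum_{n=0}^\infty X_n(z)^*X_n(z)\leq\frac{\Im M(z)}{\Im z}.
\label{g3}
\end{equation}
By \eqref{c15} and Lemma~\ref{lem.prefix}, the Hamiltonian of the pair is given by \eqref{b5} on every $[0,\ell_n]$, and hence on $[0,L)$.

Conversely, let $H$ be any Hamiltonian given by \eqref{b5} on $[0,L)$. It is normalised, because $r_1$ is not parallel to $r_0$. So $M_H=M_{\nu,\psi}$ for a normalised pair. Let $M_J$ be the Weyl function of a Jacobi operator with the given matrix. Let $X_n$ and $X_n^J$ be the solutions of \eqref{c14} attached to the two Weyl solutions in Section~\ref{sec.dict}. Then
$$
X_n-X_n^J=P_n\,(M_H-M_J).
$$
By \eqref{c15} and \eqref{c8}, the left hand side is $O(1/t)$ at $z=\ii t$, $t\to+\infty$. Hence $M_H(\ii t)-M_J(\ii t)=O(t^{-n-1})$ for every $n$.

We now use the Hamburger--Nevanlinna theorem \cite[Theorem~3.2.1]{Akh}: \emph{a finite positive measure on $\bbR$ has the moments $\mu_k\in\bbR$, $k\geq0$, if and only if its Stieltjes transform has the asymptotic expansion $-\sum_k\mu_kz^{-k-1}$ as $z=\ii t$, $t\to+\infty$.} Applied to the measures $\xi^*\Sigma\xi$, it shows that $\Sigma$ satisfies \eqref{c17}. So the pair solves \eqref{b7}.

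If $L<\infty$, the solutions are thus labelled by the arbitrary Hamiltonian $\widetilde H=H(L+\cdot)$. We have $Y(L,z)N_H(z)=N_{\widetilde H}(z)$, and Theorem~\ref{thm.main} applied to $\widetilde H$ gives the parametrisation. \qed

\subsection{Proof of Theorem~\ref{thm.jac}}
(i) By Theorems~\ref{thm.dict}(iii) and \ref{thm.main}(i), the spectral data determines the Hamiltonian \eqref{b5}, \eqref{b6}. By \eqref{c13}, consecutive vectors $r_n$ are not parallel. So the intervals $(\ell_n,\ell_{n+1})$ are the successive maximal intervals on which $H$ is constant, and the integrals of $H$ over them give $r_n^*r_n$. This determines each $r_n$ up to a unimodular factor. The factors are fixed one by one by the condition $\det(r_{n+1},r_n)>0$. Then \eqref{c13} and \eqref{b4} give $a_n$ and $b_n$. If $L<\infty$, then \eqref{b6} gives the line $\bbC\rho$, and hence the domain.

(ii) The spectral data of a Jacobi operator satisfies \eqref{c17} and \eqref{f1}. So it has finite moments, and it has infinite support because $L^2(\Sigma)$ is infinite-dimensional.

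Now take any normalised pair with these two properties. By Lemma~\ref{lem.GS} and Theorem~\ref{thm.mom}, its Hamiltonian $H$ is given by \eqref{b5} on $[0,L)$ for a Jacobi matrix, which is unique by the argument in (i). The functions $(s-z)^{-1}\xi$ span a dense subspace of $L^2(\Sigma)$. So polynomials are dense if and only if \eqref{g3} is an equality for all $z\notin\bbR$.

If $L=\infty$, equality holds by \eqref{c15} and \eqref{c8}. If $L<\infty$, Lemma~\ref{lem.prefix} with $\ell=L$ shows that equality holds exactly when $H$ has the form \eqref{b6} on $(L,\infty)$. By Theorem~\ref{thm.dict}, these are precisely the Hamiltonians of Jacobi operators. \qed

\section{Example: a pair with no finite first moment}\label{sec.h}

Fix $b\in\bbC$ and $\gamma>0$, and put $\beta=\abs{b}^2+\gamma^2$. Let $H=\diag(0,1)$ on $[0,1]$, and let
$$
H(x)=\frac1{1+\beta}\begin{pmatrix}1&-b\\-\overline b&\beta\end{pmatrix},\qquad x>1.
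$$
For $x>1$, the columns of $\binom{K(b)-\ii\gamma I}{I}$ are eigenvectors of $\Omega\bbH$ with the eigenvalue $\ii\gamma/(1+\beta)$. They generate the decaying solutions when $\Im z>0$. Matching them with $\Psi_z(1)=\binom{I+zM}{M}$, we find
$$
M_H(z)=\bigl(K(b)-(z+\ii\gamma)I\bigr)^{-1},\qquad\Im z>0.
$$
Stieltjes inversion gives, for $s>0$,
$$
\frac{\dd\nu}{\dd s}(s)=\frac\gamma\pi\Bigl(\frac1{(s-\abs{b})^2+\gamma^2}+\frac1{(s+\abs{b})^2+\gamma^2}\Bigr),\qquad\psi(s)=\frac{2bs}{s^2+\beta}.
$$
The first moment of $\nu$ is infinite, so this pair belongs to no Jacobi operator. By Theorem~\ref{thm.main}, $H$ is the only Hamiltonian with this spectral data. In particular, for $b\notin\bbR$ the pair belongs to no real canonical system either.

\end{document}
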